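\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ldim}{\underline{\dim}_B}
\newcommand{\udim}{\overline{\dim}_B}

\begin{document}

\title{Survivor sets for a moving hole of variable size and position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\ge2$ be an integer and let $T_b(x)=bx\pmod 1$. For a sequence $H=(H_n)$ of open intervals on the circle we study the survivor set
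\[
K(H)=\{x: T_b^n(x)\notin H_n~\forall n\ge0\}.
\]
Kong, Sun and Wang proved that $\dim_HK(H)=\ldim K(H)$ and $\dim_PK(H)=\udim K(H)$ if $b\ge3$ and the holes are $b$-adic intervals of one fixed length. We prove both equalities for every $b\ge2$ and every sequence of $b$-adic intervals. We also prove them for arbitrary intervals of length at most $\delta_b=1-2/b+1/b^3$. This bound is nearly optimal: the conclusion fails for some intervals of length at most $\delta_b+1/(b^6-b^4)$.

Furthermore, we find the position of holes of given lengths which maximizes the dimensions, and we prove the conjecture of Kong, Sun and Wang that every admissible dimension is attained by an Ahlfors regular survivor set. As an application, for intervals of length at most $\delta_b$, the points which eventually avoid $H_n$ form a set of full Hausdorff dimension if and only if the lengths tend to zero in the Ces\`aro sense.
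\end{abstract}

\maketitle

\section{Introduction}

An open dynamical system, in the sense of Pianigiani and Yorke \cite{PY}, is a map together with a hole through which orbits are lost. Two basic quantities are attached to it: the rate at which mass escapes, and the dimension of the set of points that never escape. We consider the map $T=T_b: x\mapsto bx$ on the circle $\T=\R/\mathbb Z$, where $b\ge2$ is an integer. For a fixed open hole the survivor set is closed and forward invariant, so its Hausdorff and box dimensions agree by a theorem of Furstenberg \cite{Fu}. For the dependence on the hole see \cite{BY,GS,Ur}.

Invariance is lost when the hole depends on time. For random interval maps with random holes, Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV} obtained an almost sure formula for the Hausdorff dimension. Kong, Sun and Wang \cite{KSW} obtained dimension formulae for \emph{every} sequence of holes, under three assumptions: $b\ge3$, the holes are $b$-adic intervals, and they all have the same length. Moving holes have since been studied for inhomogeneous iterated function systems by Kong, Li, Ma and Simon \cite{KLMS}, and for Bedford--McMullen carpets by Kong, Ma and Simon \cite{KMS}. In this paper we keep the map $T_b$ and ask which of the three assumptions are needed. The first and the third can be dropped. The second can be replaced by a bound on the lengths, but it cannot be dropped altogether.

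\subsection{Moving $b$-adic holes}
Write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $D_b=\{0,\ldots,b-1\}$. Let $D_b^*$ be the set of nonempty finite words over $D_b$. We denote by $\si$ the shift on $D_b^\N$, by $[\mathbf d]$ the cylinder of a word $\mathbf d$, and by $\pi_b$ the map $(d_i)\mapsto\sum_i d_ib^{-i}$. For $\om=\om^0\om^1\ldots\in(D_b^*)^{\N_0}$ put
\[
\Sigma^\om:=\{x\in D_b^\N:\si^n(x)\notin[\om^n]~\forall n\in\N_0\},\qquad K^\om:=\pi_b(\Sigma^\om),
\]
and let $\Sigma^\om_n$ be the set of prefixes of length $n$ of elements of $\Sigma^\om$. The lengths of the words $\om^n$ may vary and need not be bounded.

\begin{theorem}\label{thm:adic}
For any $b\ge2$ and any $\om\in(D_b^*)^{\N_0}$ we have
\[
\dim_HK^\om=\ldim K^\om=\liminf_{n\to\f}\frac{\log\#\Sigma_n^\om}{n\log b},\qquad
\dim_PK^\om=\udim K^\om=\limsup_{n\to\f}\frac{\log\#\Sigma_n^\om}{n\log b}.
\]
\end{theorem}

\begin{remark}\label{rem:binary}
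For $b\ge3$ and $\om\in(D_b^m)^{\N_0}$ this is \cite[Theorem 1.1]{KSW}. The case $b=2$, for words of a fixed length, was conjectured in \cite[Section 7]{KSW}. The proof in \cite{KSW} shows that all words of $\Sigma_n^\om$ have a comparable number of extensions. That is false for $b=2$. If $\om^n=1^{m-1}0$ for all $n$, then $1^{m-1}$ has only one infinite extension, and $1$ is an isolated point of $K^\om$.
\end{remark}

\subsection{Moving holes in arbitrary position}
By a \emph{moving hole} we mean a sequence $H=(H_n)_{n\ge0}$ of open, possibly empty, arcs of $\T$ of length $|H_n|<1$. Its survivor set and survival probabilities are
\[
K(H):=\{x\in\T:T^n(x)\notin H_n~\forall n\in\N_0\},\qquad
P_n(H):=\Leb\{x\in\T:T^k(x)\notin H_k~\forall 0\le k<n\}.
\]
Set
\[
\delta_b:=1-\frac2b+\frac1{b^3}.
\]

\begin{theorem}\label{thm:arcs}
Let $b\ge2$ and let $H$ be a moving hole with $|H_n|\le\delta_b$ for all $n$. Then
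\begin{align*}
\dim_HK(H)=\ldim K(H)&=1+\liminf_{n\to\f}\frac{\log P_n(H)}{n\log b},\\
\dim_PK(H)=\udim K(H)&=1+\limsup_{n\to\f}\frac{\log P_n(H)}{n\log b}.
\end{align*}
\end{theorem}

In view of Furstenberg's theorem and Theorem \ref{thm:adic} one might expect the bound on the lengths to be superfluous. In fact it can hardly be improved.

\begin{theorem}\label{thm:counter}
Let $b\ge2$.
\begin{enumerate}[{\rm(i)}]
\item There is a moving hole with $|H_n|\le\delta_b+\frac1{b^4(b^2-1)}$ for all $n$ and $\dim_PK(H)<\udim K(H)$.
\item There is a moving hole with $|H_n|\le\delta_b+\frac1{b^3(b^2-1)}$ for all $n$, for which both $\dim_HK(H)<\ldim K(H)$ and $\dim_PK(H)<\udim K(H)$.
\end{enumerate}
\end{theorem}

So the critical length for the conclusion of Theorem \ref{thm:arcs} is $1-2b^{-1}+b^{-3}+O(b^{-6})$. It lies in $[\frac6{48},\frac7{48}]$ for $b=2$ and in $[\frac{240}{648},\frac{241}{648}]$ for $b=3$. We do not determine its exact value.

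\subsection{Range of the dimensions and Ahlfors regularity}
For $b,m\ge2$ let $\la$ and $\eta$ be the largest real roots of
\[
x^m=(b-1)(x^{m-1}+\cdots+x+1)\qquad\text{and}\qquad x^m=bx^{m-1}-1,
\]
respectively. Both lie in $[1,b)$, and $\eta=1$ only if $b=m=2$. For $b\ge3$ and $\om\in(D_b^m)^{\N_0}$ the dimensions of $K^\om$ lie in $[\log_b\eta,\log_b\la]$ by \cite[Theorem 1.6]{KSW}. The next result shows that these bounds depend only on the length of the holes. It also gives the sharp upper bound for any sequence of lengths allowed in Theorem \ref{thm:arcs}. For comparisons of escape through fixed Markov holes see \cite{BY}.

\begin{theorem}\label{thm:bounds}
Let $b\ge2$ and let $H$ be a moving hole.
\begin{enumerate}[{\rm(i)}]
\item Put $H_n^*:=(1-|H_n|,1)$. Then $P_n(H)\le P_n(H^*)$ for all $n$. In particular, if $|H_n|\le\delta_b$ for all $n$, then $\dim_HK(H)\le\dim_HK(H^*)$ and $\dim_PK(H)\le\dim_PK(H^*)$.
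\item If $m\ge2$ and $|H_n|=b^{-m}$ for all $n$, then $\eta^n\le b^nP_n(H)\le\la^n$ for all $n$. In particular, if $(b,m)\ne(2,2)$ or if the holes are $b$-adic, then
\[
\log_b\eta\le\dim_HK(H)\le\dim_PK(H)\le\log_b\la.
\]
\end{enumerate}
\end{theorem}

A compact set $F$ is \emph{$s$-Ahlfors regular} if $\mathcal H^s(F\cap B(x,r))\asymp r^s$ for $x\in F$ and $0<r<1$. Here $\asymp$ means that the ratio lies between two positive constants. For $b\ge3$, \cite[Theorem 1.8]{KSW} provides $s$-Ahlfors regular sets $K^\om$ for a countable dense set of $s\in[\log_b\eta,\log_b\la]$, and it is conjectured at the end of \cite[Section 5]{KSW} that all $s$ occur. We prove this, and we include the base $2$.

\begin{theorem}\label{thm:regular}
Let $b,m\ge2$.
\begin{enumerate}[{\rm(i)}]
\item For every positive $s\in[\log_b\eta,\log_b\la]$ there are uncountably many $\om\in(D_b^m)^{\N_0}$ such that $K^\om$ is $s$-Ahlfors regular.
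\item For $\log_b\eta\le\al\le\beta\le\log_b\la$ there are uncountably many $\om\in(D_b^m)^{\N_0}$ such that $\dim_HK^\om=\al$ and $\dim_PK^\om=\beta$.
\end{enumerate}
\end{theorem}

Part (ii) is new only for $b=2$; see \cite[Theorem 1.6]{KSW}.

\subsection{Badly approximable numbers}
For a sequence of open arcs $B_n$ let
\[
K(\{B_n\}):=\{x\in\T:T^n(x)\notin B_n\text{ for all large }n\}.
\]
By \cite[Theorem 1.9]{KSW}, for $b\ge3$ the condition $|B_n|\to0$ is sufficient for $\dim_HK(\{B_n\})=1$, and the condition $\liminf_n|B_n|=0$ is necessary. Theorem \ref{thm:arcs} yields an exact criterion.

\begin{theorem}\label{thm:bad}
Let $b\ge2$ and suppose that $|B_n|\le\delta_b$ for all large $n$. Then
\begin{align*}
\dim_HK(\{B_n\})=1&\iff\lim_{n\to\f}\frac1n\sum_{k<n}|B_k|=0,\\
\dim_PK(\{B_n\})=1&\iff\liminf_{n\to\f}\frac1n\sum_{k<n}|B_k|=0.
\end{align*}
\end{theorem}

The paper is arranged as follows. Theorem \ref{thm:arcs} is proved in Section \ref{sec:arcs}. It implies Theorem \ref{thm:adic} for $b\ge3$, while $b=2$ needs the different argument of Section \ref{sec:adic}. Section \ref{sec:counter} contains the examples of Theorem \ref{thm:counter}. Theorems \ref{thm:bounds}, \ref{thm:regular} and \ref{thm:bad} are proved in Sections \ref{sec:bounds}, \ref{sec:regular} and \ref{sec:bad}, and we close with some remarks in Section \ref{sec:final}.

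\section{Hausdorff and packing dimensions of $K(H)$}\label{sec:arcs}

In this section we prove Theorem \ref{thm:arcs}. We follow the forward images of arcs, as in Hofbauer's Markov diagram \cite{Ho}, and we sort them by their mass for a conformal family of measures, an idea used in \cite{LM,AFGV}. The main point is that the total mass grows at least as fast as a Fibonacci sequence, whereas arcs of small mass multiply at most that fast. No mixing property is then needed.

We use the following form of the mass distribution principle (cf.~\cite[Proposition 2.3]{Fa}).

\begin{lemma}\label{lem:mdp}
Let $\nu$ be a Borel probability measure on a compact subset $K$ of $\R$ or $\T$. Suppose that $\nu(I)\le a_n$ for every $n\in\N$ and every open interval $I$ of length $b^{-n}$. Then
\[
\dim_HK\ge\liminf_{n\to\f}\frac{-\log a_n}{n\log b},\qquad
\dim_PK\ge\limsup_{n\to\f}\frac{-\log a_n}{n\log b}.
\]
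\end{lemma}

Let $H$ be any moving hole and fix $N\in\N$. Put $J_k:=\T\setminus H_k$ for $k<N$ and $J_k:=\T$ for $k\ge N$. For $k\in\N_0$ define
\[
\mu_k(A):=b^{N-k}\Leb\{x\in A:T^j(x)\in J_{k+j}~\forall j\in\N_0\},\qquad u_k:=\mu_k(\T).
\]
Thus $u_0=b^NP_N(H)$, and $u_k=b^{N-k}$ for $k\ge N$. A change of variables gives
\begin{equation}\label{eq:conf}
\mu_k(A)=\int\#\big(A\cap J_k\cap T^{-1}(y)\big)\,d\mu_{k+1}(y).
\end{equation}
In particular $u_k\le bu_{k+1}$. Since $T^j$ is injective on the interior of an arc of length $b^{-j}$,
\begin{equation}\label{eq:small}
\mu_k(I)\le u_{k+j}\quad\text{for every arc $I$ with }|I|\le b^{-j}.
\end{equation}
If $|H_k|\le b^{-m}$ with $m\ge1$, then every point has at least $b-1$ preimages in $J_k$, and every point outside an arc of length $b^{1-m}$ has $b$. Hence
\begin{equation}\label{eq:loss}
u_k\ge bu_{k+1}-u_{k+m}\quad\text{if }|H_k|\le b^{-m}.
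\end{equation}

For the rest of this section we assume that $|H_k|\le\delta_b$ for all $k$.

\begin{lemma}\label{lem:fib}
For all $k\in\N_0$ we have $u_k\ge u_{k+1}+u_{k+2}$. If $|J_k|\ge2/b$, then $u_k\ge2u_{k+1}$.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{eq:conf}. In general $|J_k|\ge2/b-b^{-3}$. So every point has a preimage in $J_k$, and every point outside an arc of length $b^{-2}$ has at least two. By \eqref{eq:conf} and \eqref{eq:small} we get $u_k\ge2u_{k+1}-u_{k+3}$, that is,
\[
u_k-u_{k+1}-u_{k+2}\ge u_{k+1}-u_{k+2}-u_{k+3}.
\]
For $k\ge N$ the left side equals $b^{N-k}(1-b^{-1}-b^{-2})>0$. The first assertion follows by downward induction.
\end{proof}

In particular, the sequence $(u_k)$ is positive and decreasing.

We now build a forest with levels $0,\ldots,N$. Its vertices are closed arcs of length less than $1$, possibly points, counted with multiplicity. Level $0$ consists of $[0,\frac12]$ and $[\frac12,1]$. Let $I$ be a vertex of level $k<N$. We cut each component $C$ of $I\cap J_k$ into $\lfloor b|C|\rfloor+1$ closed arcs of equal length, which is less than $1/b$. The images of these arcs under $T$ are the \emph{children} of $I$. Since $I\cap J_k$ has at most two components, of total length less than $1$, there are at most $b+1$ children.

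Let $Z_n$ be the number of vertices of level $n$. It does not depend on $N\ge n$. Pulling each vertex back along its ancestors, we cover $\{x:T^k(x)\notin H_k~\forall k<n\}$ by $Z_n$ arcs of length less than $b^{-n}$. Hence
\begin{equation}\label{eq:cover}
b^nP_n(H)\le Z_n.
\end{equation}
By \eqref{eq:conf}, the $\mu_{k+1}$-masses of the children of $I$ add up to $\mu_k(I)$. Therefore
\begin{equation}\label{eq:total}
\sum_{I\text{ of level }k}\mu_k(I)=u_0.
\end{equation}
A vertex $I$ of level $k<N$ is called \emph{heavy} if $\mu_k(I)\ge u_{k+2}$, and \emph{light} otherwise.

\begin{lemma}\label{lem:light}
A light vertex $I$ of level $k$ has at most two children. If it has two, then $\emptyset\ne H_k\subset I$. If in addition $|J_k|<2/b$, then the two children are disjoint.
\end{lemma}

\begin{proof}
By \eqref{eq:conf}, a subarc of $J_k$ of length $1/b$ has $\mu_k$-mass $u_{k+1}\ge u_{k+2}$. So each component of $I\cap J_k$ is shorter than $1/b$ and gives exactly one child. There are two components only if the open arcs $H_k$ and $\T\setminus I$ are nonempty and disjoint. This proves the first two assertions.

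In that case lift $J_k$ to an interval $[p,q]\subset\R$, so that the components are $[p,x]$ and $[y,q]$ with $x<y$. If $y-x\le1/b$, then \eqref{eq:small} and Lemma \ref{lem:fib} give $\mu_k(I)\ge u_k-u_{k+1}\ge u_{k+2}$, a contradiction. Hence $y-x>1/b$. If also $q-p<2/b$, then $1<b(y'-x')<2$ for all $x'\in[p,x]$ and $y'\in[y,q]$. Thus $T(x')\ne T(y')$.
\end{proof}

\begin{proposition}\label{prop:key}
For $1\le n\le N$ we have $Z_nu_n\le4b^2n\,u_0$.
\end{proposition}

\begin{proof}
For a vertex $I$ of level $k\le n$ define $t(I)$ as follows. If $k=n$, then $t(I)=1$. If $k<n$ and $I$ is heavy, then $t(I)=0$. Otherwise $t(I)$ is the sum of $t$ over the children of $I$. We claim that
\begin{equation}\label{eq:t}
t(I)\le2u_k/u_n.
\end{equation}
This holds for $k\ge n-1$, because then $t(I)\le2$. Let $k\le n-2$ and assume \eqref{eq:t} for all later levels. We may suppose that $I$ is light and has two children, the other cases being immediate. If $|J_k|\ge2/b$, then $t(I)\le4u_{k+1}/u_n\le2u_k/u_n$ by Lemma \ref{lem:fib}. If $|J_k|<2/b$, then the children are disjoint, so they cannot both contain a nonempty $H_{k+1}$. By Lemma \ref{lem:light}, one of them, say $I'$, is heavy or has at most one child. Then $t(I')\le2u_{k+2}/u_n$, and Lemma \ref{lem:fib} gives
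\[
t(I)\le2(u_{k+1}+u_{k+2})/u_n\le2u_k/u_n.
\]
This proves \eqref{eq:t}.

By \eqref{eq:total}, there are at most $u_0/u_{k+2}$ heavy vertices of level $k$. We sort the vertices of level $n$ by their last heavy ancestor of level less than $n$, if there is one. Using \eqref{eq:t} and $u_{k+1}\le bu_{k+2}$ we obtain
\[
Z_n\le\frac{4u_0}{u_n}+\sum_{k=0}^{n-1}\frac{u_0}{u_{k+2}}\,(b+1)\,\frac{2u_{k+1}}{u_n}
\le\big(4+2b(b+1)n\big)\frac{u_0}{u_n}\le4b^2n\frac{u_0}{u_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Proposition \ref{prop:key} with $N=n$ gives $Z_n\le4b^2n\cdot b^nP_n(H)$. Since $K(H)$ is covered by $Z_n$ arcs of length $b^{-n}$, this gives the required upper bounds for the two box dimensions.

Let $\nu_N:=\mu_0/u_0$, and let $\nu$ be a weak limit point of $(\nu_N)$ as $N\to\f$. The measure $\nu_N$ is carried by the compact set $\{x:T^k(x)\notin H_k~\forall k<N\}$, and these sets decrease to $K(H)$. So $\nu$ is a probability measure on $K(H)$. For an open arc $I$ of length $b^{-n}$ and $N\ge n$, it follows from \eqref{eq:small}, Proposition \ref{prop:key} and \eqref{eq:cover} that
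\[
\nu_N(I)\le\frac{u_n}{u_0}\le\frac{4b^2n}{Z_n}\le\frac{4b^2n}{b^nP_n(H)}.
\]
As $I$ is open, the last bound also holds for $\nu(I)$. Lemma \ref{lem:mdp} now gives the required lower bounds for $\dim_HK(H)$ and $\dim_PK(H)$. Since $\dim_H\le\ldim$ and $\dim_P\le\udim$, the proof is complete.
\end{proof}

\section{Hausdorff and packing dimensions of $K^\om$}\label{sec:adic}

In this section we prove Theorem \ref{thm:adic}. Dyadic holes of length $\frac12$ or $\frac14$ are not covered by Theorem \ref{thm:arcs}, and they may stop the growth of $\#\Sigma_n^\om$ for arbitrarily long times. We therefore use a different property: the functions which indicate the complement of one cylinder generate an invariant cone.

Let $b=2$, write $X:=\{0,1\}^\N$, and fix $\om\in(D_2^*)^{\N_0}$. For $n\in\N_0$ put
\[
X_n:=\{x\in X:\si^j(x)\notin[\om^{n+j}]~\forall j\in\N_0\}.
\]
Then $X_0=\Sigma^\om$. Each $X_n$ is compact, and it is nonempty because we may choose $x_{j+1}$ different from the first digit of $\om^{n+j}$ for all $j$. Let $\mathcal C$ consist of the empty set and the cylinders $[\mathbf d]$ with $\mathbf d\in D_2^*$. Note that $\si$ is injective on each member of $\mathcal C$. For $E\subset X$ let $M_r(E)$ be the number of prefixes of length $r$ of elements of $E$, and let $M_r:=M_r(X_0)=\#\Sigma_r^\om$.

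\begin{lemma}\label{lem:cone}
Let $n\in\N_0$, $r\in\N$ and $C\in\mathcal C$, and suppose that $E:=X_n\setminus C$ is nonempty. Then there is $D\in\mathcal C$ such that $X_{n+r}\setminus D$ is nonempty and each of its points has at least $M_r(E)/(r+2)^2$ preimages in $E$ under $\si^r$.
\end{lemma}

\begin{proof}
Write $\psi_A:=1-\mathbf 1_A$ and $\mathcal L_kf(y):=\sum_{x\in\si^{-1}(y)\setminus[\om^k]}f(x)$. For $A\in\mathcal C$ the sets $A$ and $[\om^k]$ are disjoint or nested, and
\[
\mathcal L_k\psi_A=\begin{cases}
\psi_{\si A}+\psi_{\si[\om^k]}&\text{if }A\cap[\om^k]=\emptyset,\\
\psi_\emptyset+\psi_{\si(A\cup[\om^k])}&\text{otherwise}.
\end{cases}
\]
Moreover, either $\si A\in\mathcal C$, or $\si A=X$ and $\psi_{\si A}=0$. By induction,
\begin{equation}\label{eq:cone}
g:=\mathcal L_{n+r-1}\cdots\mathcal L_n\psi_C=\sum_Dw_D\psi_D\quad\text{with }w_D\ge0,
\end{equation}
where $D$ runs over those of the $r+2$ sets $\emptyset$, $\si^rC$, $\si^{r-j}[\om^{n+j}]$ $(0\le j<r)$ that belong to $\mathcal C$. For $y\in X_{n+r}$, the number of preimages of $y$ in $E$ under $\si^r$ is $g(y)$.

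Let $\mathbf d=d_1\ldots d_r$ be a prefix of an element of $E$. Then $\mathbf dy\in E$ if and only if
\[
y\in X_{n+r},\qquad\mathbf dy\notin C,\qquad d_{j+1}\ldots d_ry\notin[\om^{n+j}]\quad(0\le j<r).
\]
The condition with index $j$ holds for all $y$ unless $d_{j+1}\ldots d_r$ is a prefix of $\om^{n+j}$. Let $j(\mathbf d)$ be the least $j$ for which it is such a prefix, and let $j(\mathbf d)=r$ if there is none. The number $j(\mathbf d)$ determines $d_{j(\mathbf d)+1}\ldots d_r$, and hence all $r$ conditions. Likewise, $\mathbf dy\notin C$ holds for all $y$ unless $\mathbf d$ is a prefix of the word defining $C$, and this happens for at most one $\mathbf d$.

So there are at most $r+2$ different sets among the nonempty sets $\{y:\mathbf dy\in E\}$. Consequently $g(y)\ge M_r(E)/(r+2)$ for some $y\in X_{n+r}$. By \eqref{eq:cone} there is $D$ with $y\notin D$ and $w_D\ge M_r(E)/(r+2)^2$. Since $g\ge w_D$ outside $D$, the lemma follows.
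\end{proof}

\begin{lemma}\label{lem:binary}
\begin{enumerate}[{\rm(i)}]
\item There is a Borel probability measure $\nu$ on $X_0$ such that
\[
\nu([\mathbf d])\le\sum_{k=n}^\f\frac{(k+2)^2}{M_k}\quad\text{for all }n\in\N\text{ and }\mathbf d\in D_2^n.
\]
\item If $C\in\mathcal C$ and $E=X_n\setminus C$ is nonempty, then for all $N>n$,
\[
1+NM_{N-n}(E)\ge\frac{M_N}{2^n(N+2)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $N\in\N$. By Lemma \ref{lem:cone}, some $z\in X_N$ has at least $M_N/(N+2)^2$ preimages in $X_0$ under $\si^N$. For $0\le k\le N$ let $\kappa_k$ be the counting measure on $X_k\cap\si^{-(N-k)}(z)$, and let $v_k$ be its total mass. Then
\begin{equation}\label{eq:v}
v_N=1,\qquad v_0\ge\frac{M_N}{(N+2)^2},\qquad\kappa_k(X_k\setminus D)\ge v_k-v_{k+1}\quad(k<N,~D\in\mathcal C).
\end{equation}
The last inequality holds because $\si$ is injective on $D$.

(i) Lemma \ref{lem:cone} with $E=X_0$, together with \eqref{eq:v}, gives $v_0\ge M_k(k+2)^{-2}(v_k-v_{k+1})$ for $1\le k<N$. So for $n\le N$ and $\mathbf d\in D_2^n$,
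\[
\kappa_0([\mathbf d])\le v_n=1+\sum_{k=n}^{N-1}(v_k-v_{k+1})\le v_0\sum_{k=n}^N\frac{(k+2)^2}{M_k}.
\]
Let $\nu$ be a weak limit point of $\kappa_0/v_0$ as $N\to\f$.

(ii) For $n\le k<N$, the set $\si^{k-n}E$ contains $X_k\setminus D$ for some $D\in\mathcal C$. This is trivial for $k=n$, and follows from Lemma \ref{lem:cone} otherwise. Hence $\kappa_n(E)\ge v_k-v_{k+1}$. Summing over $k$ we get $1+N\kappa_n(E)\ge v_n\ge2^{-n}v_0$. It remains to use $\kappa_n(E)\le M_{N-n}(E)$ and \eqref{eq:v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adic}]
The formulae for the box dimensions follow from their definition. So we have to prove that $\dim_HK^\om\ge\ldim K^\om$ and $\dim_PK^\om\ge\udim K^\om$.

Suppose $b\ge3$, and let $H_n$ be the interior of $\pi_b([\om^n])$. Then $|H_n|\le1/b\le\delta_b$. Modulo $1$, the set $K^\om$ is contained in $K(H)$ and differs from it by a countable set. So both inequalities follow from Theorem \ref{thm:arcs}.

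Now let $b=2$. Take $0<t<\ldim K^\om$. The measure in Lemma \ref{lem:binary} (i) gives mass $O(2^{-tn})$ to each cylinder of length $n$. An open interval of length $2^{-n}$ meets at most two closed dyadic intervals of that length. Applying Lemma \ref{lem:mdp} to the image of $\nu$ under $\pi_2$ we get $\dim_HK^\om\ge t$.

Next take $0<t<\udim K^\om$. By Lemma \ref{lem:binary} (ii), every nonempty set $E=X_n\setminus C$ satisfies $M_r(E)/(r+2)^2\ge2^{t(n+r)}$ for some $r\in\N$. Starting from $E_0=X_0$ and applying Lemma \ref{lem:cone} repeatedly, we find integers $0=n_0<n_1<\cdots$ and nonempty sets $E_i=X_{n_i}\setminus C_i$, with $C_i\in\mathcal C$, such that each point of $E_i$ has at least $2^{tn_i}$ preimages in $E_{i-1}$ under $\si^{n_i-n_{i-1}}$.

Given $\ell\in\N$, fix $x^{(\ell)}\in E_\ell$. For $i=\ell,\ldots,1$ choose $x^{(i-1)}$ uniformly at random among the preimages of $x^{(i)}$ in $E_{i-1}$. Given $x^{(i)}$, at most one of these choices is compatible with prescribed first $n_i$ digits of $x^{(0)}$. So the law of $x^{(0)}$ gives mass at most $2^{-tn_i}$ to each cylinder of length $n_i$, for all $i\le\ell$. A weak limit point as $\ell\to\f$ is a probability measure on $X_0$ with this property for all $i$. Apply Lemma \ref{lem:mdp} to its image under $\pi_2$, with $a_{n_i}=2^{1-tn_i}$ and $a_n=1$ for the other $n$. This gives $\dim_PK^\om\ge t$, completing the proof.
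\end{proof}

\section{Failure of the dimension equalities for larger holes}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. We construct a system with two parts, such that orbits can pass from the first to the second but never return. This imitates a renormalizable Lorenz map (cf.~\cite{GH}). By moving the hole we let the two parts take turns in growing faster.

We may replace $T$ at time $n$ by any map $f_n(y)=\pm by+t_n$ of $\T$. Indeed, $h_0=\mathrm{id}$ and $h_{n+1}\circ T=f_n\circ h_n$ define isometries $h_n$ of $\T$ with $f_{n-1}\circ\cdots\circ f_0=h_n\circ T^n$. So for open arcs $U_n$ we have
\[
K:=\{y\in\T:f_{n-1}\circ\cdots\circ f_0(y)\notin U_n~\forall n\in\N_0\}=K(H),\qquad H_n:=h_n^{-1}(U_n).
\]

Take $(\tau_n)\in\{1,2,3\}^{\N_0}$ with $\tau_n\ne3$ for infinitely many $n$. Define numbers $\al_n\in[\frac1b,\frac b{b^2-1}]$ and maps $f_n$ by
\begin{align*}
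\al_n&=\frac1b+\frac{\al_{n+2}}{b^2},&f_n(y)&=by&&\text{if }\tau_n\ne3,\\
\al_n&=\frac1b+\frac1b\Big(\al_{n+1}-\frac1b\Big),&f_n(y)&=\al_{n+1}-by&&\text{if }\tau_n=3.
\end{align*}
The right sides of the equations for $\al_n$ define a contraction of $[\frac1b,\frac b{b^2-1}]^{\N_0}$ in the supremum metric. So there is a unique solution, and it satisfies $\al_n>1/b$ for all $n$. Put
\[
F_n:=\Big[0,\frac{\al_{n+1}}b\Big],\quad G_n:=\Big[\frac{\al_{n+1}}b,\frac1b\Big],\quad S_n:=\Big[\frac1b,\al_n\Big],\quad L_n:=\Big[\al_n,\al_n+\frac{1-\al_{n+2}}{b^2}\Big],
\]
and $R_n:=[1-r_n,1]$, where
\[
r_n:=\frac{1-\al_{n+1}}b-\frac{1-\al_{n+3}}{b^3}\quad\text{if }\tau_n=1,\qquad r_n:=\frac{1-\al_{n+1}}b\quad\text{otherwise}.
\]
Since $\al_{n+1}\le\frac23$, we have $r_n\ge\frac1{12b}$. The hole $U_n$ is the open interval between $L_n$ and $R_n$. Substituting the equation for $\al_n$ we find
\begin{equation}\label{eq:U}
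|U_n|=1-\frac2b+\begin{cases}
b^{-1}(\al_{n+1}-b^{-1})+b^{-3}(1-\al_{n+3})&\text{if }\tau_n=1,\\
b^{-1}(\al_{n+1}-b^{-1})&\text{if }\tau_n=2,\\
b^{-2}\al_{n+2}&\text{if }\tau_n=3.
\end{cases}
\end{equation}
We always have $\al_{n+1}-b^{-1}\le b^{-2}\al_{n+3}$. This is an equality if $\tau_{n+1}\ne3$, and otherwise the left side is at most $b^{-2}(b^2-1)^{-1}\le b^{-3}$. Therefore
\begin{equation}\label{eq:U12}
|U_n|\le\delta_b\quad\text{if }\tau_n\ne3.
\end{equation}

The map $f_n$ is injective on each of the five closed arcs. By computing the images of the endpoints we get
\begin{gather*}
f_n(F_n)=F_{n+1}\cup G_{n+1}\cup S_{n+1},\qquad f_n(G_n)=L_{n+1}\cup U_{n+1}\cup R_{n+1},\qquad f_n(L_n)=G_{n+1},\\
f_n(S_n)=\begin{cases}F_{n+1}&\text{if }\tau_n\ne3,\\S_{n+1}&\text{if }\tau_n=3,\end{cases}\qquad
f_n(R_n)=\begin{cases}\overline{U_{n+1}}\cup R_{n+1}&\text{if }\tau_n=1,\\L_{n+1}\cup U_{n+1}\cup R_{n+1}&\text{if }\tau_n\ne1.\end{cases}
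\end{gather*}
A \emph{path} of length $n$ is a sequence of arcs $V_k\in\{F_k,S_k,G_k,L_k,R_k\}$, $0\le k\le n$, with $V_{k+1}\subset f_k(V_k)$ for $k<n$. We call the letters $F,S$ \emph{outer} and the letters $G,L,R$ \emph{inner}. A path cannot pass from an inner letter to an outer one. The transition matrix on $(F,S)$ is $A$ if $\tau_n\ne3$ and $A'$ if $\tau_n=3$. The one on $(G,L,R)$ is $B$ if $\tau_n\ne1$ and $B'$ if $\tau_n=1$. Here
\[
A=\begin{pmatrix}1&1\\1&0\end{pmatrix},\quad A'=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
B=\begin{pmatrix}0&1&1\\1&0&0\\0&1&1\end{pmatrix},\quad B'=\begin{pmatrix}0&1&1\\1&0&0\\0&0&1\end{pmatrix}.
\]
With $\varphi=(1+\sqrt5)/2$, the spectral radii are
\begin{equation}\label{eq:radii}
\rho(A)=\rho(B)=\varphi,\quad\rho(A')=\rho(B')=1,\quad\rho(AA')=1+\sqrt2,\quad\rho(B'B)=2.
\end{equation}
Among the paths of length $n$, let $O_n$ be the number using only outer letters, $I_n$ the number using only inner letters, and $Q_n$ the number ending in $F$ or $R$. For a positive sequence $a=(a_n)$ let $\underline e(a)$ and $\overline e(a)$ be the lower and upper limits of $\frac1n\log_ba_n$.

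\begin{lemma}\label{lem:paths}
We have
\begin{align*}
\dim_HK&\le\max\{\underline e(O),\underline e(I)\},&\ldim K&\ge\underline e(Q),\\
\dim_PK&\le\max\{\overline e(O),\overline e(I)\},&\udim K&\ge\overline e(Q).
\end{align*}
\end{lemma}

\begin{proof}
Pulling $V_n$ back along a path of length $n$ gives an arc of length $b^{-n}|V_n|$. Different paths of length $n$ give arcs with disjoint interiors. Each of these arcs meets $K$, since every path can be continued indefinitely. Conversely, all but countably many points of $K$ follow an infinite path.

An infinite path is either outer, or inner after some finite initial segment. Every inner letter has an inner predecessor. So for a given initial segment there are at most $I_n$ inner continuations up to time $n$. Thus $K$ is a countable union of sets, each of which can be covered either by $O_n$ arcs of length $b^{-n}$ for all large $n$, or by $I_n$ such arcs for all large $n$. The upper bounds follow by countable stability.

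A path ending in $F$ or $R$ can be continued in two steps to $R$. So at least $Q_n$ paths of length $n+2$ end in $R$. The corresponding arcs have length at least $b^{-n-2}/(12b)$, and an arc of length $b^{-n}$ meets a bounded number of them. This gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $\tau_0=2$ and $\tau_1=3$. For $j\in\N$ we call the time interval $[2^j,2^{j+1})$ a \emph{phase}, even or odd according to the parity of $j$. The proportion of times $k<n$ in even phases has lower limit $\frac13$ and upper limit $\frac23$, and the same holds for odd phases.

For each matrix $M$ in \eqref{eq:radii}, the sum of the entries of $M^\ell$ and its diagonal entry at $F$ (respectively $R$) both equal $\rho(M)^\ell$ up to a factor polynomial in $\ell$. There are $O(\log n)$ phases before time $n$. So in the counts below we may multiply the powers of the spectral radii over the phases, at the cost of a factor $e^{O(\log^2n)}$. For lower bounds we count only paths which are at $F$ or at $R$ whenever the phase changes, and we spend two steps on a passage from $F$ to $R$.

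(i) Let $\tau_n=3$ for odd $n$. For even $n$ let $\tau_n=1$ in even phases and $\tau_n=2$ in odd phases. Then $\al_n=\frac b{b^2-1}$ for even $n$, and $\al_n=\frac1b+\frac1{b^2(b^2-1)}$ for odd $n$. By \eqref{eq:U} and \eqref{eq:U12} we have $|U_n|\le\delta_b+\frac1{b^4(b^2-1)}$.

The outer matrix for two steps is always $AA'$. The inner one is $B'B$ in even phases and $B^2$ in odd phases. Since $2\varphi^4<14<(1+\sqrt2)^3$, Lemma \ref{lem:paths} gives
\[
2\dim_PK\le\max\Big\{\log_b(1+\sqrt2),\ \tfrac13\log_b2+\tfrac23\log_b\varphi^2\Big\}=\log_b(1+\sqrt2).
\]
For odd $j$ consider the paths of length $2^{j+1}$ which are outer until time $2^j$ and inner afterwards. As $\varphi^2>1+\sqrt2$, they show that
\[
2\,\udim K\ge\tfrac12\log_b(1+\sqrt2)+\tfrac12\log_b\varphi^2>2\dim_PK.
\]

(ii) Let $\tau_n=1$ in even phases and $\tau_n=3$ in odd phases. By \eqref{eq:U} and \eqref{eq:U12},
\[
|U_n|\le1-\frac2b+\frac1{b(b^2-1)}=\delta_b+\frac1{b^3(b^2-1)}.
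\]
Put $s=\log_b\varphi$, and let $d_n$ be the number of times $k<n$ in even phases. Then
\[
\log_bO_n=sd_n+o(n),\quad\log_bI_n=s(n-d_n)+o(n),\quad\log_bQ_n\ge s\max\{d_n,n-d_n\}-o(n).
\]
For odd $j$ and $n=2^{j+1}$, the paths which become inner after time $2^j$ give $\log_bQ_n\ge s(\frac23\cdot2^j+2^j)-o(n)$. By Lemma \ref{lem:paths} we conclude that
\[
\dim_HK\le\frac s3<\frac s2\le\ldim K,\qquad\dim_PK\le\frac{2s}3<\frac{5s}6\le\udim K.\qedhere
\]
\end{proof}

\section{Sharp bounds for the dimensions of $K(H)$}\label{sec:bounds}

In this section we prove Theorem \ref{thm:bounds}. We use \eqref{eq:conf}--\eqref{eq:loss}, which hold for every moving hole. The two recursive inequalities in the proof of (ii) are the analogues for arbitrary arcs of \cite[Lemma 3.2]{KSW}.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
(i) Fix $N$, and let $\mu_k^*$ be the measures associated with $H^*$. We regard $\mu_k$ and $\mu_k^*$ as $1$-periodic measures on $\R$. We claim that
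\begin{equation}\label{eq:rearr}
\mu_k([x,x+t])\le\mu_k^*([0,t])\quad\text{for all }x\in\R,~t\ge0,~0\le k\le N.
\end{equation}
This is clear for $k=N$. Assume it for $k+1$, and put $\ell=|J_k|$. By \eqref{eq:conf}, we have $\mu_k([x,x+t])\le\mu_{k+1}([bx,bx+bt])$, with equality when $[x,x+t]$ lies in a lift of $J_k$. The same holds for $\mu_k^*$. So for $t\le1$,
\[
\mu_k([x,x+t])\le\mu_{k+1}^*([0,bt])\qquad\text{and}\qquad\mu_k([x,x+t])\le\mu_k(J_k)\le\mu_{k+1}^*([0,b\ell]).
\]
The smaller of these two bounds is $\mu_{k+1}^*([0,b\min\{t,\ell\}])=\mu_k^*([0,t])$. The case $t>1$ follows by periodicity. This proves \eqref{eq:rearr}. Taking $k=0$ and $t=1$ gives $P_N(H)\le P_N(H^*)$. The dimension inequalities follow from Theorem \ref{thm:arcs}.

(ii) Fix $N$ and let $k<N$. Since $|J_k|=(b-1)\sum_{j=1}^mb^{-j}$, we obtain from \eqref{eq:small} and \eqref{eq:loss} that
\[
bu_{k+1}-u_{k+m}\le u_k\le(b-1)(u_{k+1}+\cdots+u_{k+m}).
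\]
The inequalities $u_k\le\la^{N-k}$ and $u_k\ge\eta u_{k+1}$ hold for $k\ge N$. By downward induction they hold for all $k$, because $(b-1)\sum_{j=1}^m\la^{-j}=1$ and $b-\eta^{1-m}=\eta$. Hence $\eta^N\le u_0=b^NP_N(H)\le\la^N$.

If $(b,m)\ne(2,2)$, then $b^{-m}\le\delta_b$ and Theorem \ref{thm:arcs} applies. Suppose that $H_n$ is the interior of $\pi_b([\om^n])$ with $\om\in(D_b^m)^{\N_0}$. Given the preceding digits, at most one digit is forbidden at each position, so every finite word obeying the restrictions has an infinite extension. Hence $\#\Sigma_n^\om=b^nP_{n-m+1}(H)$ for $n\ge m$, and Theorem \ref{thm:adic} applies.
\end{proof}

\section{Regularity and intermediate values for $K^\om$}\label{sec:regular}

In this section we prove Theorem \ref{thm:regular}. As in \cite{KSW}, we concatenate blocks of fastest and of slowest growth. The difference is that each block is chosen according to the number of words produced so far.

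For $\mathbf c\in\Sigma_k^\om$ and $n\ge k$, let $\Sigma_n^\om(\mathbf c)$ be the set of words in $\Sigma_n^\om$ with prefix $\mathbf c$. Here $\Sigma_0^\om$ consists of the empty word. The following criterion is a variant of \cite[Proposition 3.1]{KSW}.

\begin{lemma}\label{lem:ahlfors}
Let $\theta>1$ and $\ell\in\N$. Suppose that $\#\Sigma_n^\om(\mathbf c)\asymp\theta^{n-k}$ uniformly for $k\in\ell\N_0$, $\mathbf c\in\Sigma_k^\om$ and $n\ge k$. Then $K^\om$ is $s$-Ahlfors regular with $s=\log_b\theta$.
\end{lemma}

\begin{proof}
For each $n$ take a probability measure on $\Sigma^\om$ which gives equal mass to the cylinders of the words in $\Sigma_n^\om$. A weak limit point gives mass $\asymp\theta^{-k}$ to $[\mathbf c]$ for all $k\in\ell\N_0$ and $\mathbf c\in\Sigma_k^\om$. Let $\nu$ be its image under $\pi_b$. For $x\in K^\om$ and $0<r<1$ choose $k\in\ell\N$ with $b^{-k}\le r<b^{\ell-k}$. The closed ball $B(x,r)$ contains one of the intervals $\pi_b([\mathbf c])$, $\mathbf c\in\Sigma_k^\om$, and meets a bounded number of them. So $\nu(B(x,r))\asymp r^s$. By the density comparison theorem for Hausdorff measure \cite[Proposition 2.2]{Fa}, this implies $\mathcal H^s(E)\asymp\nu(E)$ for Borel sets $E\subset K^\om$.
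\end{proof}

Let $p_n$ and $q_n$ be the numbers of words in $D_b^n$ which do not contain $0^m$ and $10^{m-1}$, respectively.

\begin{lemma}\label{lem:pq}
We have $p_n\asymp\la^n$. If $(b,m)\ne(2,2)$, then $q_n\asymp\eta^n$ and $q_n\ge\eta q_{n-1}$. If $b=m=2$, then $q_n=n+1$.
\end{lemma}

\begin{proof}
We have $p_n=q_n=b^n$ for $n<m$. For $n\ge m$ we have the standard recurrences (cf.~\cite{GO})
\[
p_n=(b-1)(p_{n-1}+\cdots+p_{n-m}),\qquad q_n=bq_{n-1}-q_{n-m}.
\]
The first comes from the position of the last nonzero digit, and the second holds because $10^{m-1}$ does not overlap itself. They give $p_n\asymp\la^n$ and the last assertion by induction. Moreover,
\[
\sum_{n=0}^\f q_nz^n=\frac1{1-bz+z^m}=\frac1{1-\eta z}\cdot\frac1{1-\eta^{-m}\sum_{j=1}^{m-1}(\eta z)^j}.
\]
So $q_n\eta^{-n}$ is nondecreasing, and it is bounded if $\eta^m>m-1$. The strictly convex function $x+x^{1-m}$ on $(0,\f)$ takes its minimum where $x^m=m-1$, and this minimum is less than $b$ unless $b=m=2$. Since $\eta$ is the largest point at which the function equals $b$, we do have $\eta^m>m-1$.
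\end{proof}

Now let $\om^n\in\{0^m,10^{m-1}\}$ for all $n$. For $k\le n$ let $\mathcal W(k,n)$ be the set of words $d_{k+1}\ldots d_n$ with $d_{i+1}\ldots d_{i+m}\ne\om^i$ for all $k\le i\le n-m$. Then $\mathcal W(0,n)=\Sigma_n^\om$. A forbidden word can have a nonzero digit only in its first place. Therefore
\begin{equation}\label{eq:glue}
\mathbf c\in\Sigma_k^\om,\quad\mathbf d\in\mathcal W(k,n),\quad d_{k+1}\ne0\quad\Longrightarrow\quad\mathbf{cd}\in\Sigma_n^\om.
\end{equation}
If $\om^k=0^m$, then $1\mathbf d\in\mathcal W(k,n)$ for every $\mathbf d\in\mathcal W(k+1,n)$. Hence
\begin{equation}\label{eq:quasi}
b^{-1}\#\mathcal W(k,n)\le\#\Sigma_n^\om(\mathbf c)\le\#\mathcal W(k,n)\quad\text{if }\om^k=0^m\text{ and }\mathbf c\in\Sigma_k^\om.
\end{equation}
A \emph{fast block} of length $\ell$ consists of $\ell$ copies of $0^m$. A \emph{slow block} consists of $0^m$ followed by $\ell-1$ copies of $10^{m-1}$. If $\om^k\ldots\om^{k+\ell-1}$ is such a block, then \eqref{eq:quasi} gives
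\begin{equation}\label{eq:blocks}
\frac{\#\Sigma_{k+\ell}^\om}{\#\Sigma_k^\om}\in\begin{cases}[p_\ell/b,\ b^\ell]&\text{for a fast block},\\ [1,\ bq_{\ell-1}]&\text{for a slow block}.\end{cases}
\end{equation}
Note that $\#\Sigma_k^\om$ is determined by the words $\om^i$ with $i<k$.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
It is enough to construct one sequence $\om$ in each case. Indeed, for $(a_i)\in D_b^\N$ we may add $a_{n+1}\ldots a_{n+m}$ to each $\om^n$, digit by digit modulo $b$. This gives uncountably many sequences, and it preserves all the cardinalities used below.

(i) Put $\theta=b^s>1$. We check the hypothesis of Lemma \ref{lem:ahlfors}. If $\theta=\la$, take $\om^n=0^m$ for all $n$, and use \eqref{eq:quasi} and Lemma \ref{lem:pq}. If $\theta=\eta$, then $(b,m)\ne(2,2)$, and we take $\om^n=10^{m-1}$ for all $n$. By \eqref{eq:glue}, for $\mathbf c\in\Sigma_k^\om$ and $n>k$,
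\[
(1-\eta^{-1})q_{n-k}\le q_{n-k}-q_{n-k-1}\le\#\Sigma_n^\om(\mathbf c)\le q_{n-k},
\]
and Lemma \ref{lem:pq} applies again.

Let $\eta<\theta<\la$. By Lemma \ref{lem:pq} there is $\ell$ with $bq_{\ell-1}\le\theta^\ell\le p_\ell/b$. At each time $k\in\ell\N_0$ append a fast block of length $\ell$ if $\#\Sigma_k^\om\le\theta^k$, and a slow block of length $\ell$ otherwise. By \eqref{eq:blocks} and induction,
\[
\theta^{-\ell}\le\theta^{-k}\#\Sigma_k^\om\le b^\ell\quad\text{for all }k\in\ell\N_0.
\]
So $\#\Sigma_n^\om\asymp\theta^n$ for all $n$. For $k\in\ell\N_0$ and $\mathbf c\in\Sigma_k^\om$, \eqref{eq:quasi} now gives $\#\Sigma_n^\om(\mathbf c)\asymp\#\Sigma_n^\om/\#\Sigma_k^\om\asymp\theta^{n-k}$.

(ii) Choose $g:\N_0\to\R$ with $g(0)=0$ and increments in $\{\al,\beta\}$, such that $g(n)/n$ has lower limit $\al$ and upper limit $\beta$. Put $n_j=j(j+1)/2$ and $e_j=\log_b\#\Sigma_{n_j}^\om-g(n_j)$. At time $n_{j-1}$ append a block of length $j$, which is fast if $e_{j-1}\le0$ and slow otherwise. By \eqref{eq:blocks} and Lemma \ref{lem:pq}, there is a constant $C>0$ such that $e_j-e_{j-1}$ lies in $[-C\log(j+1),j]$ in the first case and in $[-j,C\log(j+1)]$ in the second. Hence
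\[
|e_j|\le\max\{j,\ |e_{j-1}|+C\log(j+1)\},
\]
so $e_j=O(j\log j)=o(n_j)$. It follows that $\log_b\#\Sigma_n^\om=g(n)+o(n)$, and Theorem \ref{thm:adic} completes the proof.
\end{proof}

\section{Application to badly approximable numbers}\label{sec:bad}

In this section we deduce Theorem \ref{thm:bad} from Theorem \ref{thm:arcs} and the following estimate.

\begin{lemma}\label{lem:density}
Let $H$ be a moving hole with $|H_k|\le\delta_b$ for all $k$, and put $a_m(n):=\#\{k<n:|H_k|>b^{-m}\}$. Then for all $m,n\in\N$,
\[
b^{-a_m(n)}(1-2^{-m/2})^n\le P_n(H)\le(1-b^{-m-1})^{a_m(n)/(m+1)}.
\]
\end{lemma}

\begin{proof}
Take $N=n$ in Section \ref{sec:arcs}. By Lemma \ref{lem:fib}, we have $u_k\ge u_{k+1}$ and $u_k\ge2u_{k+2}$ for all $k$. So $u_{k+m}\le2^{1-m/2}u_{k+1}$. If $|H_k|\le b^{-m}$, then \eqref{eq:loss} gives $u_k\ge b(1-2^{-m/2})u_{k+1}$. The lower bound follows by taking the product over $k<n$.

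If $|H_k|>b^{-m}$, then $H_k$ contains a $b$-adic interval of length $b^{-m-1}$. At least $a_m(n)/(m+1)$ such times $k<n$ lie in one residue class modulo $m+1$. The events that $T^k(x)$ avoids these intervals depend on disjoint sets of digits of $x$, so they are independent. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Suppose that $|B_n|\le\delta_b$ for $n\ge j_0$. For $j\ge j_0$ let $H^{(j)}_n=\emptyset$ if $n<j$, and $H^{(j)}_n=B_n$ if $n\ge j$. Write $H=H^{(j_0)}$. Then $K(\{B_n\})=\bigcup_{j\ge j_0}K(H^{(j)})$. Since $u_{k+1}\le u_k\le bu_{k+1}$, we have $P_n(H)\le P_n(H^{(j)})\le b^jP_n(H)$. By Theorem \ref{thm:arcs} and countable stability, the Hausdorff and packing dimensions of $K(\{B_n\})$ are the lower and upper limits of $1+\frac1n\log_bP_n(H)$.

Let $n\to\f$ along any subsequence. By Lemma \ref{lem:density}, $\frac1n\log P_n(H)\to0$ if and only if $a_m(n)/n\to0$ for every $m$. This in turn is equivalent to $\frac1n\sum_{k<n}|B_k|\to0$. Both assertions follow.
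\end{proof}

\section{Final remarks}\label{sec:final}

(i) Let $\delta_b^*$ be the supremum of those $\delta$ for which $\dim_HK(H)=\ldim K(H)$ and $\dim_PK(H)=\udim K(H)$ whenever $\sup_n|H_n|\le\delta$. We have proved that
\[
\delta_b\le\delta_b^*\le\delta_b+\frac1{b^4(b^2-1)}.
\]
The exact value of $\delta_b^*$ remains open. We also do not know whether the two equalities have the same critical length.

(ii) It was suggested in \cite[Section 7]{KSW} that Theorems 1.1, 1.4 and 1.6 of that paper remain true for $b=2$. Our results confirm this for the formulae and the range of the Hausdorff and packing dimensions. The assertions on regularity and on the lower dimension do not extend. For $m\ge3$ the constant sequence $\om^n=1^{m-1}0$ is totally distinct in the sense of \cite{KSW}, and $\eta>1$. However, $K^\om$ has an isolated point by Remark \ref{rem:binary}. So it is not Ahlfors regular, and its lower dimension is $0<\log_2\eta$.

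(iii) The restriction $s>0$ in Theorem \ref{thm:regular} (i) matters only for $b=m=2$, and there it is necessary. In that case \eqref{eq:loss} gives $u_k-u_{k+1}\ge u_{k+1}-u_{k+2}$, whence $2^nP_n(H)\ge1+n/2$. So $K^\om$ is infinite, whereas a compact $0$-Ahlfors regular set is finite.

\end{document}
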